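\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}_\Delta}
\newcommand{\bH}{\overline{\mathcal{H}}_\Delta}
\newcommand{\proof}{\noindent\textit{Proof: }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcounter{sect}
\newcommand{\heading}[1]{\refstepcounter{sect}\paragraph{\thesect. #1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textsc{Harnack curves and the secondary polytope.}}
\vspace{8mm}

Harnack curves with a given Newton polygon $\Delta$, taken up to rescaling of the coordinates, form a moduli space $\cH$. Kenyon and Okounkov \cite{KO} identified these curves with the spectral curves of dimer models, and proved that for curves in the projective plane $\cH$ is a closed orthant. Olarte \cite{Ol} computed $\cH$ for every polygon, confirming a conjecture of Cr\'etois and Lang \cite{CL}. He also constructed a compactification $\bH$, whose points are called Harnack meshes, and divided it into cells ordered like the faces of the secondary polytope of $\Delta\cap\Z^2$. This leaves open how the cells are attached to each other, and he conjectured that $\bH$ is a CW complex \cite[Section 6]{Ol}. We prove the conjecture in a stronger form, by giving an explicit homeomorphism of $\bH$ onto the secondary polytope which takes cells to faces. Thus $\bH$ is a regular CW complex and a closed ball.

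The homeomorphism comes from potential theory on the curve. The gradient of the Ronkin function identifies one half of the curve with the polygon and collapses each real arc to a lattice point. The harmonic measures of these arcs are therefore barycentric coordinates on $\Delta$. As in the theory of fiber polytopes of Billera and Sturmfels \cite{BS}, their integrals form a point of the secondary polytope. This point is a supergradient of the integral of the surface tension with respect to its values at the lattice points, and concavity of the Monge--Amp\`ere operator shows that it determines the curve. The use of these values as parameters, and of the related volume under the Ronkin function, goes back to \cite{KO}.

We define the map and study it before stating the theorems, which appear in Sections \ref{s:main} and \ref{s:tropical}. The facts we need about Ronkin functions, Harnack curves and secondary polytopes are collected in the appendix.

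\heading{Harnack meshes.}\label{s:meshes}
Let $\Delta$ be a convex lattice polygon of positive area and let $A=\Delta\cap\Z^2$. A \textit{polynomial} will mean a real Laurent polynomial $f=\sum_{v\in A}a_vz^v$ in $z=(z_1,z_2)$. Its \textit{amoeba} is the image of its curve $C\subset(\C^\times)^2$ under the map $\Log z=(\log|z_1|,\log|z_2|)$. We call $f$ a \textit{Harnack polynomial} if its Newton polygon $P$ has positive area and its amoeba has the largest possible area $\pi^2\Area(P)$. By \cite{MR} this is equivalent to the topological definition of \cite{Mi}, provided that contracted ovals and tangencies with the toric boundary are allowed. A \textit{rescaling} of $f$ is a polynomial $c_0f(c_1z_1,c_2z_2)$ with $c_0,c_1,c_2\in\R^\times$. The space $\cH$ consists of the Harnack polynomials with Newton polygon $\Delta$, modulo rescaling.

Denote by $R_f$ the Ronkin function of $f$ and by
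$$\sigma_f(s)=\sup_{x\in\R^2}\bigl(\langle s,x\rangle-R_f(x)\bigr)$$
its Legendre transform. For a spectral curve $\sigma_f$ is the surface tension of the dimer model \cite{KOS}. It is convex and continuous on $P$, and equals $+\infty$ outside $P$. A rescaling changes it by an affine function. More precisely, if $\ell$ is affine, then the rescaling $f^\ell=\sum a_ve^{\ell(v)}z^v$ satisfies $\sigma_{f^\ell}=\sigma_f-\ell$.

On each component of the complement of the amoeba the gradient of $R_f$ is a lattice point of $P$, the \textit{label} of the component. We denote by $B(f)$ the set of labels which occur. It contains the vertices of $P$.

A \textit{regular tiling} $\cP$ of $\Delta$ is the collection of maximal domains of linearity of a convex piecewise linear function, where we require all tiles to be lattice polygons. For a tile $P$ put $f_P=\sum_{v\in P}a_vz^v$. A \textit{Harnack mesh} is a pair $m=(\cP,f)$ such that each $f_P$, $P\in\cP$, is a Harnack polynomial with Newton polygon $P$. Two meshes $(\cP,f)$ and $(\cP,f')$ are identified if $f'_P$ is a rescaling of $f_P$ for every $P$. The meshes with a single tile form $\cH$.

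By Lemma \ref{l:edge} the functions $\sigma_{f_P}$ agree where the tiles meet. They form a continuous function $\sigma$ on $\Delta$, convex on each tile, and we call $h=\sigma|_A$ the \textit{height vector} of $(\cP,f)$. We also put
$$S(m)=\{B(f_P)\mid P\in\cP\}.$$
This is a regular subdivision of $A$ in the sense of Appendix \ref{a:secondary}. Indeed, take a convex function defining $\cP$, restrict it to $A$, and add $1$ at the points which lie in no $B(f_P)$. The resulting function induces $S(m)$, because by Lemma \ref{l:edge} a lattice point common to two tiles $P,P'$ belongs to $B(f_P)$ if and only if it belongs to $B(f_{P'})$. The meshes with a given $S(m)$ form a \textit{stratum}.

Finally, let $f_k$ be Harnack polynomials with Newton polygon $\Delta$. We say that the sequence $f_k$ \textit{degenerates} to $(\cP,f)$ if for every tile $P$ there are rescalings of the $f_k$ which converge coefficientwise to $f_P$. The rescalings may depend on $P$. The case of a single tile includes ordinary convergence.

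\heading{Harmonic measures.}\label{s:harmonic}
Let $f$ be a Harnack polynomial with Newton polygon $P$, and let $U_P$ be the interior of $P$ with the lattice points removed. Let $X$ be the quotient of the smooth compact model of $C$ by complex conjugation. It is a connected compact surface with boundary, and it carries a conformal structure. In Appendix \ref{a:harnack} we check that the map $s=\nabla R_f\circ\Log$ has the following properties.
\begin{enumerate}
\item It identifies the interior of $X$, with finitely many points removed, with $U_P$.
\item After finitely many points are removed, $\partial X$ consists of the smooth real points of $C$. The map $s$ is continuous at these points and constant on each of the arcs or circles they form. Its values there are exactly the points of $B(f)$.
\item On $U_P$ the function $\sigma_f$ is smooth, and its Hessian $H$ is positive definite with $\det H=\pi^2$. The Laplacian of $X$ is a positive multiple of the operator $u\mapsto\tr(H^{-1}D^2u)$.
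\end{enumerate}
From now on harmonic and subharmonic functions on $U_P$ are understood in this conformal structure. Since finite sets are polar, the maximum principle holds in the following form: a bounded subharmonic function on $U_P$ is nonpositive if its upper limit is nonpositive at all smooth real points of $C$.

For $v\in A$ let $\omega_v$ be the harmonic measure of the part of $\partial X$ where $s=v$. Thus $\omega_v$ is the bounded harmonic function on $U_P$ with boundary value $1$ on this part and $0$ on the other arcs. It is strictly positive if $v\in B(f)$, and vanishes identically otherwise. It does not change under rescaling of $f$. The coordinates of $s$ are bounded and harmonic, so the maximum principle gives
\begin{equation}\label{e:bary}
\sum_v\omega_v(s)=1,\qquad\sum_v\omega_v(s)\,v=s .
\end{equation}

For a mesh $m=(\cP,f)$ we take on each tile $P$ the harmonic measures of $f_P$. This defines $\omega_v$ almost everywhere on $\Delta$, and we put
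\begin{equation}\label{e:Phi}
\Phi(m)=\Bigl(\int_\Delta\omega_v(s)\,ds\Bigr)_{v\in A}\in\R^A .
\end{equation}
The secondary polytope $\Sec(A)\subset\R^A$ is normalized as in Appendix \ref{a:secondary}, and $F_S$ denotes its face corresponding to a regular subdivision $S$.

\begin{lemma}\label{l:face}
The point $\Phi(m)$ lies in the relative interior of the face $F_{S(m)}$.
\end{lemma}

\proof Let $\lambda\in\R^A$ and let $\hat\lambda$ be its lower convex envelope. Take a tile $P$, a point $s\in U_P$, and an affine function $\ell$ supporting $\hat\lambda$ at $s$. By (\ref{e:bary}),
$$\sum_v\omega_v(s)\lambda_v-\hat\lambda(s)=\sum_v\omega_v(s)\bigl(\lambda_v-\ell(v)\bigr)\geq0 .$$
Integration gives $\langle\Phi(m),\lambda\rangle\geq\int_\Delta\hat\lambda$ for all $\lambda$. By (\ref{e:support}) this means that $\Phi(m)\in\Sec(A)$.

If equality holds for $\lambda$, then $\lambda=\ell$ on $B(f_P)$, because the corresponding $\omega_v$ are positive. So each $B(f_P)$ is contained in a member of the subdivision $S(\lambda)$ induced by $\lambda$. Conversely, if this is the case, then $\hat\lambda$ is affine on each $P$ and agrees with $\lambda$ on $B(f_P)$, and equality holds. Therefore $\Phi(m)\in F_{S(\lambda)}$ if and only if $S(m)$ refines $S(\lambda)$. Hence $F_{S(m)}$ is the smallest face containing $\Phi(m)$. \qed

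\heading{Comparison of two curves.}\label{s:comparison}

\begin{lemma}\label{l:compare}
Let $f,f'$ be Harnack polynomials with the same Newton polygon $P$, and let $\omega_v$ be the harmonic measures of $f$. Then $u=\sigma_{f'}-\sigma_f$ satisfies
\begin{equation}\label{e:compare}
\int_Pu(s)\,ds\ \leq\ \sum_{v\in A\cap P}u(v)\int_P\omega_v(s)\,ds .
\end{equation}
If equality holds, then $f'$ is a rescaling of $f$.
\end{lemma}

\proof Let $H,H'$ be the Hessians of $\sigma_f,\sigma_{f'}$ on $U_P$. The matrix $H^{-1}H'$ is diagonalizable, and its eigenvalues are positive with product $1$. Hence
$$\tr(H^{-1}D^2u)=\tr(H^{-1}H')-2\geq0,$$
with equality only where $H'=H$. So $u$ is subharmonic in the conformal structure of $f$. It is continuous on $P$, and therefore tends to $u(v)$ along the arcs where $s=v$. The maximum principle gives $u\leq\sum_vu(v)\omega_v$ on $U_P$, and (\ref{e:compare}) follows.

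In the case of equality $u=\sum_vu(v)\omega_v$ is harmonic. Then $H'=H$ on the connected set $U_P$, so $u$ is affine. After rescaling $f'$ we may assume that $u=0$, and thus $R_{f'}=R_f$. By (\ref{e:hessian}) the arguments of $z_1,z_2$ on suitable local sheets of the two curves have the same differentials as functions of $\Log z$. Since the curves are irreducible, $C'=\tau C$ for a point $\tau$ of the unit torus. The smooth real points of either curve are its points over the boundary of their common amoeba. So multiplication by $\tau$ takes a real point to a real point, and $\tau\in\{\pm1\}^2$. \qed

\begin{proposition}\label{p:injective}
The map $\Phi$ is injective on the set of Harnack meshes.
\end{proposition}

\proof Suppose that $\Phi(m)=\Phi(m')$. By Lemma \ref{l:face} we have $S(m)=S(m')$, so the two meshes have the same tiling. Choose polynomials representing them, and let $\sigma,\sigma'$ and $h,h'$ be the corresponding functions and height vectors. Summing (\ref{e:compare}) over the tiles, and then exchanging $m$ and $m'$, we get
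$$\int_\Delta(\sigma'-\sigma)\leq\langle\Phi(m),h'-h\rangle,\qquad
\int_\Delta(\sigma-\sigma')\leq\langle\Phi(m'),h-h'\rangle .$$
The left sides add up to zero and so do the right sides. Thus (\ref{e:compare}) is an equality on every tile, and $m=m'$. \qed

\heading{Degenerations.}\label{s:degenerations}

\begin{lemma}\label{l:compact}
Every sequence of Harnack polynomials with Newton polygon $\Delta$ has a subsequence which degenerates to a Harnack mesh.
\end{lemma}

\proof Let $f_k=\sum a_{k,v}z^v$ have height vector $h_k$. Since $h_k$ is the restriction of a convex function, it extends to a convex function which is linear on the triangles of some triangulation $T$ with vertex set $A$. Passing to a subsequence, we may assume that $T$ is independent of $k$. The convex functions which are linear on the triangles of $T$ form a polyhedral cone. Let $r_1,\dots,r_N$ generate it, and write $h_k=\sum_jt_{k,j}r_j$ with $t_{k,j}\geq0$. We may assume that $t_{k,j}\to+\infty$ for $j$ in some set $J$, and that the other $t_{k,j}$ converge.

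Let $\cP$ be the regular tiling defined by $\sum_{j\in J}r_j$, and put $l_k=\sum_{j\in J}t_{k,j}r_j$. Then $h_k-l_k$ converges. Each $r_j$ with $j\in J$ is affine on each tile $P$, so $l_k$ agrees on $P$ with an affine function $\ell_{k,P}$. At a point $v\in A\setminus P$ each of these $r_j$ is at least its affine extension from $P$, and one of them is strictly larger. Hence $h_k-\ell_{k,P}$ converges on $A\cap P$ and tends to $+\infty$ on $A\setminus P$.

By (\ref{e:mahler}) we have $|a_{k,v}|\leq e^{K-h_k(v)}$. So we may assume that $a_{k,v}e^{l_k(v)}$ converges to a number $a_v$ for each $v\in A$. Put $f=\sum a_vz^v$. For a fixed tile $P$ the rescalings $g_k=f_k^{\ell_{k,P}}$ then converge to $f_P$.

It remains to see that $f_P$ is Harnack with Newton polygon $P$. For $v\in A\cap P$ we have $R_{g_k}(x)\geq\langle v,x\rangle-\sigma_{g_k}(v)$, and $\sigma_{g_k}(v)$ is bounded. Using (\ref{e:mahler}) and passing to the limit, we find that
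$$\max_{w\in A\cap P}\bigl(\log|a_w|+\langle w,x\rangle\bigr)-\langle v,x\rangle$$
is bounded below on $\R^2$. So $f_P\neq0$ and its Newton polygon contains $v$. This polygon is therefore $P$.

The functions $R_{g_k}$ converge to $R_{f_P}$ locally uniformly, so their Monge--Amp\`ere measures converge weakly \cite[Section 1.2]{Gu}. By Lemma \ref{l:gradient} these measures are at most $\pi^{-2}$ times the Lebesgue measure, and the same bound holds in the limit. The limit measure is supported on the amoeba of $f_P$ and has total mass $\Area(P)$. Hence this amoeba has area at least $\pi^2\Area(P)$, and $f_P$ is Harnack. \qed

\begin{lemma}\label{l:continuous}
If $f_k$ degenerates to $m$, then $\Phi(f_k)\to\Phi(m)$.
\end{lemma}

\proof Fix a tile $P$ and rescalings $g_k\to g=f_P$. Denote the curves of $g_k$ and $g$ by $C_k$ and $C$, and their harmonic measures by $\omega_v^k$ and $\omega_v$. Here $\omega_v=0$ for $v\notin P$. By bounded convergence it is enough to prove that $\omega_v^k\to\omega_v$ pointwise on $U_P$.

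The Ronkin functions are convex and of class $C^1$, and they converge, so $\nabla R_{g_k}\to\nabla R_g$ locally uniformly. Regard $\omega_v^k$ as a continuous function on the smooth part of $C_k$, invariant under conjugation. Near a smooth point $p$ of $C$, the curve $C$ and all $C_k$ with $k$ large are graphs over the same disc in one of the coordinates, and these graphs converge.

If $p$ is not real, we choose its neighborhood to contain no real points. Then the $\omega_v^k$ are uniformly bounded harmonic functions on the disc. If $p$ is real, we center the disc on the real axis. The points of $C_k$ over the real diameter are smooth and real, so $\nabla R_{g_k}\circ\Log$ is a constant lattice point on them. This lattice point converges to $w=\nabla R_g(\Log p)$, and thus equals $w$ for large $k$. The function $\omega_v^k-\delta_{vw}$ therefore vanishes on the diameter, and extends from the upper half-disc by reflection to a harmonic function bounded by $1$.

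In both cases we have a normal family. So every subsequence has a further subsequence for which there is a continuous function $\omega$ on the smooth part of $C$ with
$$\omega_v^k(p_k)\to\omega(p)\quad\text{whenever }p_k\in C_k\text{ and }p_k\to p .$$
The function $\omega$ is bounded, invariant under conjugation, harmonic at the nonreal points, and has the same values as $\omega_v$ at the smooth real points. By the maximum principle $\omega=\omega_v$.

Now let $s\in U_P$, and let $p\in C$ be a nonreal point with $\nabla R_g(x)=s$, where $x=\Log p$. Since $R_g$ is strictly convex near $x$, there are points $x_k\to x$ with $\nabla R_{g_k}(x_k)=s$. As $s\notin\Z^2$, the curve $C_k$ has two conjugate points over $x_k$. They can accumulate only at $p$ and $\bar p$, so one of them, say $p_k$, tends to $p$. Hence $\omega_v^k(s)=\omega_v^k(p_k)\to\omega_v(s)$. \qed

\heading{The parametrization.}\label{s:main}
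We can now describe all meshes at once.

\begin{theorem}\label{t:main}
The map (\ref{e:Phi}) is a bijection from the set of Harnack meshes onto $\Sec(A)$. For each regular subdivision $S$ it takes the stratum of $S$ onto the relative interior of $F_S$. A sequence $f_k$ degenerates to $m$ if and only if $\Phi(f_k)\to\Phi(m)$, and for every mesh there is such a sequence.
\end{theorem}

\proof Let $\mathcal O\subset\R^A$ be the set of Harnack polynomials with $B(f)=A$. It is open and nonempty by Appendix \ref{a:harnack}. By Lemma \ref{l:face}, the meshes which $\Phi$ takes to the relative interior of $\Sec(A)$ are exactly the classes of elements of $\mathcal O$.

Fix three vertices of $\Delta$. Let $Z$ be the set of $f\in\mathcal O$ whose coefficients at these vertices have absolute value $1$. It is a manifold of dimension $|A|-3$, and every element of $\mathcal O$ has a rescaling in $Z$. Two elements of $Z$ can be rescalings of each other only with $c_0,c_1,c_2\in\{\pm1\}$. This finite group acts freely on $Z$: a nontrivial change of signs of $z_1,z_2$ preserving a Harnack curve would produce two real points in one fiber of $\Log$, which is impossible. Therefore $\Phi|_Z$ is locally injective by Proposition \ref{p:injective}. It is continuous by Lemma \ref{l:continuous}. Since $\dim\Sec(A)=|A|-3$, invariance of domain shows that $\Phi(Z)$ is open in the relative interior of $\Sec(A)$.

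By Lemmas \ref{l:compact} and \ref{l:continuous}, every point of the closure of $\Phi(Z)$ has the form $\Phi(m)$. If the point is in the relative interior, then $m$ is represented by an element of $Z$. So $\Phi(Z)$ is also closed in the relative interior, and coincides with it. Its closure is then the whole polytope, and $\Phi$ is surjective. Together with Proposition \ref{p:injective} and Lemma \ref{l:face} this proves the first two assertions.

Suppose that $\Phi(f_k)\to\Phi(m)$. Every subsequence of $f_k$ has a further subsequence degenerating to some mesh $m'$. Then $\Phi(m')=\Phi(m)$, so $m'=m$. Hence for each tile $P$ of $m$ the distance from $f_P$ to the set of rescalings of $f_k$ tends to zero, that is, $f_k$ degenerates to $m$. The converse is Lemma \ref{l:continuous}. The last assertion follows because $\Phi(Z)$ is dense. \qed

\heading{The tropical compactification.}\label{s:tropical}
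In \cite{Ol} the topology on meshes is defined by means of tropical curves. The \textit{expanded spine} of a Harnack polynomial with height vector $h$ is the corner locus of $\max_v(\langle v,x\rangle-h_v)$. For a mesh one takes the expanded spines of all the $f_P$ and joins the matching legs into edges of infinite length.

We record the edge lengths as follows. Let $\mathcal E$ be the set of primitive lattice segments in $\Delta$ which are not contained in $\partial\Delta$. On each tile of a mesh $m$ let $\hat h$ be the lower convex envelope of the heights of that tile. For $e\in\mathcal E$ put $L_e(m)=\infty$ if $e$ lies in the boundary of a tile. If $e$ lies along a crease of $\hat h$ inside a tile, let $L_e(m)$ be the jump of $\nabla\hat h$ across $e$, in units of the primitive normal vector. In all other cases put $L_e(m)=0$. This gives a map
$$L:\{\text{Harnack meshes}\}\to[0,\infty]^{\mathcal E}.$$
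It is injective. Indeed, $L(m)$ determines the tiling, and determines $h$ on each tile up to an affine function. If two Harnack polynomials with the same Newton polygon have the same heights, then (\ref{e:compare}), applied in both orders, is an equality, so one is a rescaling of the other. We give the set of meshes the topology induced by $L$ and denote the resulting space by $\bH$. At the end of the section we compare it with the abstract tropical curves used in \cite{Ol}.

\begin{lemma}\label{l:lengths}
If $f_k$ degenerates to $m$, then $L(f_k)\to L(m)$.
\end{lemma}

\proof Let $h_k$ and $h$ be the height vectors. By Lemma \ref{l:heights}, for each tile $P$ there are affine functions $\ell_{k,P}$ such that $h_k-\ell_{k,P}$ tends to $h$ on $A\cap P$ and to $+\infty$ on $A\setminus P$. It suffices to consider subsequences for which all $\hat h_k$ are linear on the triangles of one triangulation $T$ with vertex set $A$.

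By convexity the functions $\hat h_k-\ell_{k,P}$ are uniformly bounded above on $P$. On the other hand they tend to $+\infty$ in the interior of any triangle of $T$ having a vertex outside $P$. So $T$ refines the tiling. The function which interpolates $h$ linearly on $T$ is convex on each tile, being a limit of convex functions, and is therefore $\hat h$. Thus $L_e(f_k)=L_e(m)=0$ unless $e$ is an edge of $T$.

If $e$ is an interior edge of $T$, consider the two triangles adjacent to it. The number $L_e(f_k)$ is the amount by which $h_k$, at the far vertex of the second triangle, exceeds the affine function interpolating $h_k$ on the first. It tends to $L_e(m)$ if the triangles lie in the same tile, and to $+\infty$ otherwise. \qed

\begin{theorem}\label{t:homeo}
The map $\Phi:\bH\to\Sec(A)$ is a homeomorphism. The strata of $\bH$ are therefore the open cells of a regular CW complex, and $\bH$ is a closed ball of dimension $|A|-3$ in which $\cH$ is dense.
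\end{theorem}

\proof Let $\varphi_j\to\varphi$ in $\Sec(A)$, and put $m_j=\Phi^{-1}(\varphi_j)$ and $m=\Phi^{-1}(\varphi)$. Fix a metric on the cube $[0,\infty]^{\mathcal E}$. By Theorem \ref{t:main} and Lemma \ref{l:lengths} there are Harnack polynomials $f_j$ with Newton polygon $\Delta$ such that $\Phi(f_j)$ is within $1/j$ of $\varphi_j$ and $L(f_j)$ is within $1/j$ of $L(m_j)$. Then $\Phi(f_j)\to\varphi$, so $f_j$ degenerates to $m$. Hence $L(f_j)\to L(m)$, and $L(m_j)\to L(m)$.

Thus $\Phi^{-1}$ is a continuous bijection from a compact space to a Hausdorff space, and so a homeomorphism. The other assertions follow from Theorem \ref{t:main}. \qed

If we forget which segment is dual to which edge, keeping only the labels of the legs, the expanded spine of $m$ becomes a point $\Upsilon(m)$ of the compact Hausdorff moduli space of extended abstract tropical curves \cite{ACP}. The map $\Upsilon$ is continuous on $\bH$. Indeed, $L(\bH)$ lies in a finite union of closed faces of the cube, one for each triangulation $T$ with vertex set $A$. On such a face $\Upsilon$ assigns the lengths $L_e$ to the edges of the graph dual to $T$ and contracts the edges of length zero. By Theorem \ref{t:homeo} the image of $\Upsilon$ is the closure of $\Upsilon(\cH)$, which is the compactification as it is presented in \cite{Ol}. It is shown there that distinct meshes give distinct points of this closure \cite[Theorem 2 and Section 5]{Ol}. So $\Upsilon$ is a homeomorphism onto the closure, and Theorem \ref{t:homeo} proves Olarte's conjecture. This identification is the only place where we use the results of \cite{Ol}.

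The theorem also describes the loci where prescribed ovals are contracted. Let $A'\subset A$ contain the vertices of $\Delta$. The face $F_{\{A'\}}$ is the secondary polytope of $A'$, so the closure in $\bH$ of the curves with $B(f)\subset A'$ is homeomorphic to $\Sec(A')$. For $A'=A\cap\partial\Delta$ this is the closure of the space of rational Harnack curves. Olarte also suggested a smooth structure with generalized corners on $\bH$. Our statements are topological, and we make no claim about differentiability of $\Phi$ across the strata.

\heading{Example.}
Let $\Delta$ be the unit square and $f=1+z_1+z_2-tz_1z_2$ with $t>0$. The surface $X$ is the upper half-plane of the variable $z_1$. The points $-1$, $0$, $1/t$ cut the real line into four arcs, with labels $(1,0)$, $(0,0)$, $(0,1)$, $(1,1)$ from left to right. The number $\pi\omega_v$ is the angle under which the arc is seen from $z_1$, and the law of sines gives
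$$\sin\pi\omega_{00}\,\sin\pi\omega_{11}=t\,\sin\pi\omega_{10}\,\sin\pi\omega_{01}.$$
By (\ref{e:bary}) we have $\omega_{00}-\omega_{11}=1-s_1-s_2$ and $\omega_{10}-\omega_{01}=s_1-s_2$. Solving for $\omega_{00}+\omega_{11}$ and integrating, we obtain
$$\Phi_{00}=\Phi_{11}=\frac1{2\pi}\int_0^1\!\!\int_0^1\arccos\left(-\frac{\cos\pi(s_1+s_2)+t\cos\pi(s_1-s_2)}{1+t}\right)ds_1\,ds_2$$
and $\Phi_{10}=\Phi_{01}=\frac12-\Phi_{00}$. As $t$ runs from $0$ to $\infty$, the coordinate $\Phi_{00}$ increases from $1/6$ to $1/3$. These are its values at the two triangulations of the square, which are the ends of the segment $\Sec(A)$.

For $f=z_1+z_2+(z_1z_2)^{-1}-t$ with $t\geq3$ the secondary polytope is again a segment. This time one end belongs to $\cH$: at $t=3$ the oval is contracted, and the coordinate of $\Phi$ at the interior lattice point is $0$. As $t\to\infty$ this coordinate tends to $1/2$, and the curve degenerates to a mesh of three lines.

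\bigskip
\noindent\textbf{\large Appendix}
\setcounter{sect}{0}
\renewcommand{\thesect}{\Alph{sect}}

\heading{The Ronkin function.}\label{a:ronkin}
Let $f\neq0$ have Newton polygon $P\subset\Delta$. The Ronkin function $R_f(x)$ is the mean value of $\log|f|$ on the torus $\Log^{-1}(x)$. We use the following facts from \cite{FPT,PR}. The function $R_f$ is convex. It is affine on each component of the complement of the amoeba, with gradient in $P\cap\Z^2$. Distinct components have distinct gradients, and all vertices of $P$ occur. The Monge--Amp\`ere measure of $R_f$ is supported on the amoeba and has total mass $\Area(P)$. The area of the amoeba is at most $\pi^2\Area(P)$.

Mahler's inequalities \cite{Ma} give a constant $K$, depending only on $\Delta$, such that
\begin{equation}\label{e:mahler}
\Bigl|R_f(x)-\max_v\bigl(\log|a_v|+\langle v,x\rangle\bigr)\Bigr|\leq K .
\end{equation}
It follows that $\sigma_f$ is finite exactly on $P$, and that $\sigma_f(v)\leq K-\log|a_v|$. Every interior point of $P$ is a subgradient of $R_f$. A finite lower semicontinuous convex function on a polygon is continuous \cite[Theorem 10.2]{Ro}, so $\sigma_f$ is continuous on $P$. The Mahler measure is continuous in the coefficients \cite{Bo}. Hence $g_k\to g\neq0$ implies $R_{g_k}\to R_g$ pointwise, and by convexity locally uniformly.

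\begin{lemma}\label{l:edge}
Let $P$ have positive area and let $e$ be a side of $P$. The restriction of $\sigma_f$ to $e$ is piecewise linear and depends only on $f_e=\sum_{v\in e}a_vz^v$. At an end $v$ of $e$ it equals $-\log|a_v|$. The set $B(f)\cap e$ consists of the ends of $e$ and the break points of this restriction.
\end{lemma}

\proof After a monomial change we may assume that $e$ lies on the first axis and $P$ lies above it. As $x_2\to-\infty$ the function $R_f(x_1,x_2)$ tends to $R_{f_e}(x_1)$. Being convex, it is therefore nondecreasing in $x_2$. So $\sigma_f|_e$ is the Legendre transform of $R_{f_e}$. By Jensen's formula $R_{f_e}$ is piecewise linear with integer slopes. These slopes are the ends and the break points of its transform, and the values at the ends are as stated.

If $R_{f_e}$ has slope $j$ near $x_1$, then $f_e$ has no zero with $\log|z_1|=x_1$. So $(x_1,x_2)$ lies outside the amoeba for $x_2\ll0$. The gradient of $R_f$ there is integral and tends to $(j,0)$, so $(j,0)\in B(f)$. Conversely, let $(j,0)\in B(f)$. The inequality $R_f(x)\geq jx_1-\sigma_f(j,0)$ is then an equality on an open set. By monotonicity it is an equality everywhere below that set, so $R_{f_e}$ has slope $j$ on an interval. \qed

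\begin{lemma}\label{l:heights}
Let $g_k\to g$, where the Newton polygon $P$ of $g$ has positive area. Then $\sigma_{g_k}(v)\to\sigma_g(v)$ for every $v\in A$, the limit being $+\infty$ for $v\notin P$.
\end{lemma}

\proof The inequality $\liminf\sigma_{g_k}(v)\geq\sigma_g(v)$ follows from pointwise convergence of the Ronkin functions. This settles the case $v\notin P$. If $v$ is interior to $P$, the convex function $R_g(x)-\langle v,x\rangle$ tends to $+\infty$ at infinity, so its minimum is the limit of the minima of $R_{g_k}(x)-\langle v,x\rangle$. If $v\in B(g)$, choose $x$ in the component labelled $v$. For large $k$ it lies outside the amoeba of $g_k$ and has the same label, so $\sigma_{g_k}(v)=\langle v,x\rangle-R_{g_k}(x)\to\sigma_g(v)$. Any other $v$ lies on a side of $P$ between two consecutive points of $B(g)$. By Lemma \ref{l:edge} the function $\sigma_g$ is linear between them, and convexity of $\sigma_{g_k}$ gives $\limsup\sigma_{g_k}(v)\leq\sigma_g(v)$. \qed

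\heading{Harnack curves.}\label{a:harnack}
Let $f$ be a Harnack polynomial with Newton polygon $P$. Mikhalkin and Rullg{\aa}rd \cite[Theorem 1 and Sections 4, 5]{MR} proved the following. The polynomial $f$ is irreducible, and the only singularities of $C$ are isolated real nodes. The fibers of $\Log|_C$ are the orbits of complex conjugation. The points of $C$ over the boundary of the amoeba are exactly its smooth real points.

One has $B(f)=P\cap\Z^2$ exactly when the curve is nonsingular and transversal to the toric boundary, since a node takes the place of a hole of the amoeba and a tangency removes an unbounded component of its complement. Such Harnack curves exist for every $P$, and their defining conditions are topological \cite[Section 2]{MR}. These conditions persist under small real perturbations, so the corresponding polynomials form a nonempty open subset of $\R^{P\cap\Z^2}$.

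Let $\Omega$ be the image under $\Log$ of the nonreal points of $C$. Near such a point $\Log|_C$ is an injective harmonic map, and hence a local diffeomorphism by Lewy's theorem \cite{Le}. So $\Omega$ is open, and locally over it $C$ consists of two sheets $z=\exp(x\pm i\theta(x))$. By \cite[Lemma 2]{MR} the function $R=R_f$ is smooth on $\Omega$, its Hessian is positive definite, and for a suitable choice of the sheet
\begin{equation}\label{e:hessian}
d\,\frac{\partial R}{\partial x_1}=\frac{d\theta_2}{\pi},\qquad
d\,\frac{\partial R}{\partial x_2}=-\frac{d\theta_1}{\pi},\qquad
\det D^2R=\frac1{\pi^2}.
\end{equation}

\begin{lemma}\label{l:gradient}
The function $R$ is of class $C^1$, and $\nabla R$ takes values in $\Z^2$ outside $\Omega$. In particular the Monge--Amp\`ere measure of $R$ is $\pi^{-2}$ times the Lebesgue measure on $\Omega$.
\end{lemma}

\proof If $x\notin\Omega$, the torus $\Log^{-1}(x)$ contains at most one point of $C$. So for all values of $\arg z_2$ but at most one, $f$ has no zero on the circle $|z_1|=e^{x_1}$. Its winding number along this circle does not depend on $\arg z_2$, because a circle with one point removed is connected. By Jensen's formula and dominated convergence, $\partial R/\partial x_1$ exists at $x$ and equals this integer. The same holds for $\partial R/\partial x_2$. A convex function having partial derivatives everywhere is of class $C^1$ \cite[Section 25]{Ro}. \qed

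We now verify the three properties used in Section \ref{s:harmonic}. The map $\nabla R$ is injective on $\Omega$ by strict convexity. Its image is an open subset of $P$, and contains $U_P$ by Lemma \ref{l:gradient}. This gives the first property.

The branches at a node are not real, so $\partial X$ consists of the smooth real points of $C$ and finitely many points at infinity. On the former the map $s$ is continuous and integral, and hence locally constant. These points lie over the boundary of the amoeba, which is the union of the boundaries of the complementary components. This gives the second property.

For the third, on $U_P$ we have $x=\nabla\sigma_f(s)$ and $H=(D^2R)^{-1}$, so $\det H=\pi^2$. By (\ref{e:hessian}) the form $dx_1-i\pi\,ds_2=d\log z_1$ is holomorphic and nonzero. Since $dx=H\,ds$, the inverse metric $H^{-1}$ takes the values
$$H^{-1}(dx_1,dx_1)=H_{11},\qquad H^{-1}(dx_1,ds_2)=0,\qquad H^{-1}(ds_2,ds_2)=H_{11}/\pi^2 .$$
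So this form is isotropic, and the metric $H$ belongs to the conformal class of $X$. This description of the conformal structure is familiar from the theory of limit shapes; see \cite{KP}. The determinant of $H$ is constant and the cofactor matrix of a Hessian is divergence free. Hence the Laplace--Beltrami operator of $H$ is $\tr(H^{-1}D^2u)$.

\heading{Secondary polytopes.}\label{a:secondary}
Our reference is \cite[Chapter 7]{GKZ}. A vector $\lambda\in\R^A$ has a lower convex envelope $\hat\lambda$ on $\Delta$. For each maximal domain of linearity of $\hat\lambda$, take the set of its lattice points $v$ with $\lambda_v=\hat\lambda(v)$. The collection $S(\lambda)$ of these sets is called a \textit{regular subdivision} of $A$. One subdivision \textit{refines} another if each of its members is contained in a member of the other.

For a triangulation $T$ of $\Delta$ with vertices in $A$, let $\varphi_T(v)$ be one third of the total area of the triangles having $v$ as a vertex. The secondary polytope $\Sec(A)$ is the convex hull of the vectors $\varphi_T\in\R^A$. This differs from the normalization of \cite{GKZ} by a constant factor. The polytope has dimension $|A|-3$, and
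\begin{equation}\label{e:support}
\min_{\varphi\in\Sec(A)}\langle\varphi,\lambda\rangle=\int_\Delta\hat\lambda(s)\,ds .
\end{equation}
The face on which the minimum is attained depends only on $S=S(\lambda)$ and is denoted by $F_S$. The correspondence $S\mapsto F_S$ is a bijection between regular subdivisions and nonempty faces, and $F_S\subset F_{S'}$ if and only if $S$ refines $S'$. The whole polytope corresponds to $S=\{A\}$.

\end{document}
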